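\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Partial Schauder estimates by finite differences]
{Partial Schauder estimates for second-order elliptic equations:
a proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the partial Schauder estimate of H.~Dong and S.~Kim
for elliptic equations whose coefficients are H\"older continuous in some
variables and only measurable in the rest. It consists in applying the
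classical oscillation estimate to finite differences of the solution. One
argument covers both the divergence and the non-divergence form. It also
yields their theorem on coefficients independent of the regular variables.
\end{abstract}

\maketitle

\section{Introduction}

In Schauder's theory, H\"older continuity passes from the coefficients and
data of an elliptic equation to the top-order derivatives of its solutions.
Part of this conclusion survives when the hypothesis is imposed in some
directions only. Results of this kind, called \emph{partial Schauder
estimates}, go back to P.~Fife \cite{Fife}, who obtained them by potential
theory.

Let $1\le q<d$ and write points of $\bR^d$ as $x=(x',x'')$, with
$x'\in\bR^q$ and $x''\in\bR^{d-q}$. Regularity in $x'$ is measured by
\[
[u]_{x',\alpha;\,\Omega}:=\sup\left\{
\frac{\abs{u(x)-u(y)}}{\abs{x-y}^\alpha}:\
x,y\in\Omega,\ x\ne y,\ x''=y''\right\}.
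\]

Equations with coefficients independent of $x'$ were studied by H.~Dong and
S.~Kim \cite{DK11} and by G.~Tian and X.-J.~Wang \cite{TW}. In the
non-divergence case, both papers work with continuous coefficients. It is also
shown in \cite{DK11}, by freezing $x'$, that H\"older dependence on $x'$ can be
allowed if $D^2u$ is bounded. Y.~Jin, D.~Li, and X.-J.~Wang \cite{JLW} proved
that H\"older continuity of the coefficients and data in one direction gives
H\"older continuity, with a different exponent, of the second derivative in
that direction.

This note concerns the central result of the later paper \cite{DK} of Dong and
Kim, namely Theorem~2.6 there. The coefficients and data are H\"older
continuous in $x'$ and measurable in $x''$. The conclusion is that
$D^2_{x'}u$, or $D_{x'}u$ in the divergence case, is H\"older continuous in
\emph{all} variables. For non-divergence equations, the proof in \cite{DK}
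regularizes the coefficients, solves an auxiliary Dirichlet problem, and
controls its solution by F.-H.~Lin's $W^2_\varepsilon$ estimate \cite{Lin}. It
then needs a version of Campanato's theorem in $L_\varepsilon$ with
$\varepsilon<1$, and a second regularization to remove an a priori assumption
on $u$. The divergence form is treated by a separate argument in $L_2$.

Our purpose is to show that the textbook oscillation estimates of
Krylov--Safonov and De Giorgi--Nash--Moser suffice. We describe the proof in
the non-divergence case. Once $x'$ is frozen in the coefficients, every finite
difference of $u$ in $x'$ solves an equation with a small right-hand side.
Applied to third differences, the oscillation estimate shows that
$\Delta_h^3u$ is close to $\frac18\Delta^3_{2h}u$. Since $2^{2+\alpha}<8$, this
forces $\Delta^3_hu=O(h^{2+\alpha})$. Hence the second difference quotients
converge to $D^2_{x'}u$ uniformly, at the rate $h^\alpha$. Their oscillation
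estimate therefore passes to $D^2_{x'}u$, which proves the theorem. Neither the
coefficients nor the solution is regularized, and neither Lin's estimate nor
any form of Campanato's theorem is used. A few more lines give
\cite[Theorem~2.2]{DK}, which has a separate proof in \cite{DK}. We do not
treat the parabolic results of \cite{DK}, nor its refinements for coefficients
that are rough in only one or two variables.

The individual devices are known. Freezing only $x'$ is taken from
\cite{DK11,DK}. Finite differences were used for Schauder estimates by
A.~Brandt \cite{Brandt}. Applying the Krylov--Safonov estimate to differences
is standard for translation invariant equations \cite[\S5.3]{CC}, and is done
for the auxiliary homogeneous equation in \cite{DK11,DK}. The comparison of the
steps $h$ and $2h$ is the one behind A.~Marchaud's inequality \cite{Marchaud}.
Closest in spirit is the method of N.~Trudinger \cite{Trudinger}, who estimates
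derivatives of a mollification of $u$ and absorbs the error. Difference
quotients play that role here.

The theorems are stated in Section~\ref{sec:m} and proved in
Section~\ref{sec:e}. The Appendix contains an example concerning the dependence
of the constant; it is not used in the proofs.

\section{Main results for elliptic equations}\label{sec:m}

Let $a=[a^{ij}(x)]$ be a measurable matrix such that, for some $\nu\in(0,1]$
and all $x$ and $\xi$,
\begin{equation}\label{ell}
a^{ij}(x)\xi^i\xi^j\ge\nu\abs{\xi}^2,\qquad
\abs{a(x)\xi}\le\nu^{-1}\abs{\xi}.
\end{equation}
We use an index $m\in\{1,2\}$ to treat the two forms of the equation together:
\begin{equation}\label{eq}
\begin{cases}
Lu:=a^{ij}D_{ij}u=f & \text{if } m=2,\\
\cL u:=D_i(a^{ij}D_ju)=\dv f & \text{if } m=1.
\end{cases}
\end{equation}
If $m=2$, then $a$ is symmetric, and a \emph{solution} is a function in
$W^2_{d;\,loc}$ satisfying the equation a.e. If $m=1$, then
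$f=(f^1,\ldots,f^d)$, no symmetry is assumed, and a \emph{solution} is a weak
solution in $W^1_{2;\,loc}$. In both theorems below, $f$ is bounded and
measurable.

We write $B_r(x)$ for the open ball, $B_r=B_r(0)$,
$\abs{u}_{0;\,\Omega}=\sup_\Omega\abs{u}$, and $[u]_{\alpha;\,\Omega}$ for the
H\"older semi-norm in all variables. The main result is
\cite[Theorem~2.6]{DK}, whose parts (i) and (ii) are the cases $m=2$ and $m=1$
of the following statement.

\begin{theorem}\label{thmA}
There is $\delta_0=\delta_0(d,\nu)\in(0,1)$ with the following property. Let
$\delta\in(0,1]$, $p\in(d,\infty)$, and $\alpha\in(0,\delta_0)$ satisfy
$\alpha\le\delta-d/p$. Suppose that $[a]_{x',\delta;\,B_1}$ and
$[f]_{x',\alpha;\,B_1}$ are finite and that $u\in W^m_p(B_1)$ solves \eqref{eq}
in $B_1$. Then $D^m_{x'}u\in C^\alpha(B_{1/2})$ and
\begin{equation}\label{estA}
[D^m_{x'}u]_{\alpha;\,B_{1/2}}\le N\Bigl([f]_{x',\alpha;\,B_1}
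+\bigl(1+[a]_{x',\delta;\,B_1}\bigr)\norm{D^mu}_{L_p(B_1)}\Bigr),
\end{equation}
where $N=N(d,\nu,p,\alpha)$.
\end{theorem}

\begin{remark}
The exponent $\alpha$ is called $\hat\delta$ in \cite{DK}. The dependence of
$N$ on it is not displayed there, but it is present in the proof and cannot be
avoided, even for the Laplacian. See the Appendix.
\end{remark}

The second result is \cite[Theorem~2.2]{DK}. It allows every exponent in
$(0,1)$ and gives H\"older continuity in $x'$.

\begin{theorem}\label{thmB}
Let $\alpha\in(0,1)$ and let $a$ be independent of $x'$. The following hold
with $N=N(d,\nu,\alpha)$.
\begin{enumerate}[(i)]
\item
If $u$ is a bounded solution of \eqref{eq} in $B_1$ and
$[f]_{x',\alpha;\,B_1}<\infty$, then the derivatives of $u$ in $x'$ of order at
most $m$ are bounded and continuous in $B_{1/2}$, and
\[
[D^m_{x'}u]_{x',\alpha;\,B_{1/2}}\le
N\bigl([f]_{x',\alpha;\,B_1}+\abs{u}_{0;\,B_1}\bigr).
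\]
\item
If $u$ is a bounded solution of \eqref{eq} in $\bR^d$ and
$[f]_{x',\alpha;\,\bR^d}<\infty$, then these derivatives are bounded and
continuous in $\bR^d$, and
\[
[D^m_{x'}u]_{x',\alpha;\,\bR^d}\le N[f]_{x',\alpha;\,\bR^d}.
\]
\end{enumerate}
\end{theorem}

\section{The proofs}\label{sec:e}

All we need from elliptic theory is the following classical estimate, in which
the coefficients are only measurable and satisfy \eqref{ell}.

\begin{lemma}\label{lem:osc}
There are $\delta_0\in(0,1)$ and $N_0\ge1$, depending only on $d$ and $\nu$,
with the following property. Let $p\in(d,\infty)$ and $g\in L_p(B_R)$. Let
$w\in C(\overline{B}_R)$ solve \eqref{eq} in $B_R$ with $g$ in place of $f$,
where $w\in W^2_d(B_R)$ if $m=2$ and $w\in W^1_2(B_R)$ if $m=1$. Then for
$0<r\le R$,
\[
\osc_{B_r}w\le N_0\Bigl(\frac rR\Bigr)^{\delta_0}\osc_{B_R}w
+N(d,\nu,p)\,R^{m-d/p}\norm{g}_{L_p(B_R)}.
\]
\end{lemma}

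\begin{proof}
For $m=2$ this is the Krylov--Safonov estimate \cite[Corollary~9.24]{GT},
combined with $R\norm{g}_{L_d(B_R)}\le NR^{2-d/p}\norm{g}_{L_p(B_R)}$. For
$m=1$ and $g=0$ it is the De Giorgi--Nash--Moser estimate for bounded weak
solutions \cite[Theorem~8.22]{GT}. For $m=1$ and general $g$, apply that
estimate to $w-v$, where $\cL v=\dv g$ in $B_R$ and $v=0$ on $\partial B_R$. By
\cite[Theorems~8.3 and~8.16]{GT} and scaling, $v$ exists and
$\abs{v}\le NR^{1-d/p}\norm{g}_{L_p(B_R)}$.
\end{proof}

\subsection{Estimates of finite differences}\label{sec:diff}

In this subsection we assume the hypotheses of either Theorem~\ref{thmA} or
Theorem~\ref{thmB}\,(i). In the first case we set
\[
M:=[f]_{x',\alpha;\,B_1}+[a]_{x',\delta;\,B_1}\norm{D^mu}_{L_p(B_1)}.
\]
In the second case we set $M:=[f]_{x',\alpha;\,B_1}$ and $p:=2d$. In both cases
$u$ is bounded and continuous in $B_1$. Continuity follows from the Sobolev
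embedding, except in Theorem~\ref{thmB} with $m=1$, where it follows from
\cite[Theorem~8.22]{GT}. We put
\[
K:=M+\abs{u}_{0;\,B_1},\qquad \rho(x):=(1-\abs{x})/8,
\]
and let $N$ denote constants depending only on $d$, $\nu$, $p$, and $\alpha$.

For $h>0$ and a unit vector $e\in\bR^q\times\{0\}$, let
$T_{h,e}v(x)=v(x+he)$ and $\Delta_{h,e}=T_{h,e}-I$. Given such vectors
$e_1,\ldots,e_k$, not necessarily distinct, we abbreviate
\[
\Delta^k_h:=\Delta_{h,e_1}\cdots\Delta_{h,e_k}.
\]
All estimates will be uniform in the choice of these vectors. Since
$\Delta_{2h,e}=(I+T_{h,e})\Delta_{h,e}$, we have
\begin{equation}\label{double}
2^{-k}\Delta^k_{2h}
=\prod_{l=1}^k\frac{I+T_{h,e_l}}{2}\;\Delta^k_h
=\prod_{l=1}^k\Bigl(I+\frac12\Delta_{h,e_l}\Bigr)\;\Delta^k_h.
\end{equation}

The equation enters the argument only through the next lemma.

\begin{lemma}\label{lem:freeze}
Let $1\le k\le4$, $x_0\in B_1$, $0<R\le\rho(x_0)$, and $h,r\in(0,R]$. Then
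\[
\osc_{B_r(x_0)}\Delta^k_hu\le
N_0\Bigl(\frac rR\Bigr)^{\delta_0}\osc_{B_R(x_0)}\Delta^k_hu+NMR^{m+\alpha}.
\]
\end{lemma}

\begin{proof}
The closure of $B_{5R}(x_0)$ lies in $B_1$. For $x\in B_{5R}(x_0)$, the point
$(x_0',x'')$ also lies in $B_{5R}(x_0)$, and we set $a_0(x)=a(x_0',x'')$ and
$f_0(x)=f(x_0',x'')$. These functions are measurable because $a$ and $f$ are
measurable and continuous in $x'$. In $B_{5R}(x_0)$, the function $u$ solves
\eqref{eq} with coefficients $a_0$ and data $f_0+g$, where
\[
g=\begin{cases}
f-f_0+(a_0^{ij}-a^{ij})D_{ij}u & \text{if } m=2,\\
f-f_0+(a_0-a)Du & \text{if } m=1.
\end{cases}
\]
We have $\abs{f-f_0}\le NR^\alpha[f]_{x',\alpha;\,B_1}$. In the case of
Theorem~\ref{thmA}, $\abs{a-a_0}\le NR^\delta[a]_{x',\delta;\,B_1}$ and
$R^\delta\le R^{\alpha+d/p}$. In the case of Theorem~\ref{thmB}, $a=a_0$.
Hence
\[
\norm{\Delta^k_hg}_{L_p(B_R(x_0))}\le16\norm{g}_{L_p(B_{5R}(x_0))}
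\le NMR^{\alpha+d/p}.
\]
Since $a_0$ and $f_0$ do not depend on $x'$, the function $\Delta^k_hu$ solves
\eqref{eq} in $B_R(x_0)$ with coefficients $a_0$ and data $\Delta^k_hg$. Now
apply Lemma~\ref{lem:osc}.
\end{proof}

\begin{lemma}\label{lem:high}
Let $m<k\le4$. For all $x\in B_1$ and $0<h\le\rho(x)$,
\[
\abs{\Delta^k_hu(x)}\le NK\bigl(h/\rho(x)\bigr)^{m+\alpha}.
\]
\end{lemma}

\begin{proof}
Put $s=m+\alpha<3$. Fix $\varepsilon\in(0,1/8)$ and let
\[
A:=\sup\Bigl\{\bigl(\rho(x)/h\bigr)^s\abs{\Delta^k_hu(x)}:\
x\in B_1,\ \varepsilon\le h\le\rho(x)\Bigr\}.
\]
This is finite because $\abs{\Delta^k_hu}\le16K$. It suffices to show that
$A\le NK$ with $N$ independent of $\varepsilon$. Since $\alpha<1$, we can choose
$\kappa=\kappa(d,\nu,\alpha)\ge5$ so large that
\[
\lambda:=2^{\alpha-1}+4N_0(5/\kappa)^{\delta_0}<1.
\]
Take $x$ and $h$ as in the definition of $A$, and write $\rho=\rho(x)$ and
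$w=\Delta^k_hu$. We claim that
\begin{equation}\label{absorb}
(\rho/h)^s\abs{w(x)}\le\lambda A+N\kappa^3K.
\end{equation}
If $\kappa h>\rho$, the left-hand side is at most $16\kappa^3K$. So let
$\kappa h\le\rho$. By \eqref{double}, $2^{-k}\Delta^k_{2h}u(x)$ is an average of
values of $w$ at points of $B_{5h}(x)$. Therefore
\begin{equation}\label{two}
\abs{w(x)}\le2^{-k}\abs{\Delta^k_{2h}u(x)}+\osc_{B_{5h}(x)}w.
\end{equation}
As $\varepsilon\le2h\le\rho$ and $k\ge m+1$, the first term on the right is at
most
\[
2^{s-k}A(h/\rho)^s\le2^{\alpha-1}A(h/\rho)^s.
\]
For $y\in B_{\kappa h}(x)$ we have $\rho(y)\ge7\rho/8\ge h$, and so
\[
\abs{w(y)}\le(8/7)^3A(h/\rho)^s\le2A(h/\rho)^s.
\]
Lemma~\ref{lem:freeze} with $r=5h$ and $R=\kappa h$ then gives
\[
\osc_{B_{5h}(x)}w\le4N_0(5/\kappa)^{\delta_0}A(h/\rho)^s+NM(\kappa h)^s.
\]
Inserting these bounds into \eqref{two} and using $\rho\le1$, we obtain
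\eqref{absorb}. Taking the supremum there yields
$(1-\lambda)A\le N\kappa^3K$.
\end{proof}

Now let $e_1,\ldots,e_m$ be coordinate vectors in $\bR^q\times\{0\}$, and put
\[
U:=D_{e_1}\cdots D_{e_m}u,\qquad U_h:=h^{-m}\Delta^m_hu,\qquad R_0:=1/32.
\]
Thus $U$ is an arbitrary component of $D^m_{x'}u$, and $\rho>R_0$ in
$B_{3/4}$. By \eqref{double},
\[
U_{2h}-U_h=h^{-m}\Bigl[\,\prod_{l=1}^m\Bigl(I+\frac12\Delta_{h,e_l}\Bigr)-I
\Bigr]\Delta^m_hu.
\]
After the product is expanded, only differences of $u$ of orders $k$ with
$m<k\le2m$ remain. So Lemma~\ref{lem:high} gives
$\abs{U_{2h}-U_h}\le NKh^\alpha$ in $B_{3/4}$ for $0<h\le R_0$. Summing a
geometric series, we see that $U_{2^{-j}h}$ converges uniformly in $B_{3/4}$ as
$j\to\infty$. It also converges to $U$ in the sense of distributions. Hence $U$
is continuous in $B_{3/4}$, and
\begin{equation}\label{rate}
\abs{U-U_h}_{0;\,B_{3/4}}\le NKh^\alpha\quad(0<h\le R_0),\qquad
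\abs{U}_{0;\,B_{3/4}}\le NK.
\end{equation}
The second bound follows from the first with $h=R_0$.

\subsection{Proof of Theorem~\ref{thmA}}

Let $\delta_0$ be as in Lemma~\ref{lem:osc}. Subtracting from $u$ a polynomial
of degree at most $m-1$ changes neither \eqref{eq} nor \eqref{estA}. By the
Poincar\'e and Morrey inequalities, we may therefore assume that
$\abs{u}_{0;\,B_1}\le N\norm{D^mu}_{L_p(B_1)}$. It then suffices to show that
$[U]_{\alpha;\,B_{1/2}}\le NK$.

Since $\alpha<\delta_0$, we can fix $\theta=\theta(d,\nu,\alpha)\in(0,1)$ with
$N_0\theta^{\delta_0}\le\theta^\alpha/2$. Let $x_0\in B_{1/2}$ and set
$\phi(R):=\osc_{B_R(x_0)}U$ for $0<R\le R_0$. Apply Lemma~\ref{lem:freeze} with
$k=m$, $h=R$, and $r=\theta R$, and divide by $R^m$. This gives
\[
\osc_{B_{\theta R}(x_0)}U_R\le
\tfrac12\theta^\alpha\osc_{B_R(x_0)}U_R+NMR^\alpha.
\]
By \eqref{rate}, replacing $U_R$ by $U$ costs at most $NKR^\alpha$. Thus
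\[
\phi(\theta R)\le\tfrac12\theta^\alpha\phi(R)+NKR^\alpha.
\]
The numbers $b_j:=(\theta^jR_0)^{-\alpha}\phi(\theta^jR_0)$ therefore satisfy
$b_{j+1}\le b_j/2+NK$, and $b_0\le NK$ by \eqref{rate}. It follows that
$\sup_jb_j\le NK$. Since $\phi$ is nondecreasing, $\phi(R)\le NKR^\alpha$ for
all $R\in(0,R_0]$. This proves
\[
\abs{U(y)-U(x_0)}\le NK\abs{y-x_0}^\alpha
\]
for $y\in B_{1/2}$ with $\abs{y-x_0}<R_0$. For $\abs{y-x_0}\ge R_0$, the same
inequality follows from the second bound in \eqref{rate}. \qed

\subsection{Proof of Theorem~\ref{thmB}}

Let $x$ and $x+he$ lie in $B_{1/2}$, where $h>0$ and $e$ is a unit vector in
$\bR^q\times\{0\}$. If $h\le R_0$, then \eqref{rate} and Lemma~\ref{lem:high}
with $k=m+1$ give
\begin{equation}\label{partial}
\abs{U(x+he)-U(x)}\le2\abs{U-U_h}_{0;\,B_{3/4}}
+h^{-m}\abs{\Delta_{h,e}\Delta^m_hu(x)}\le NKh^\alpha.
\end{equation}
If $h>R_0$, we use the second bound in \eqref{rate} instead. This proves the
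estimate in (i), and $U$ is bounded and continuous. When $m=2$, the first
derivatives in $x'$ are also continuous and bounded by $NK$ in $B_{1/2}$. This
follows from Taylor's formula
\[
D_eu(x)=h^{-1}\Delta_{h,e}u(x)-h\int_0^1(1-t)\,D^2_eu(x+the)\,dt,
\]
with $h=R_0$ and $e$ a coordinate vector in $\bR^q\times\{0\}$.

For (ii), apply (i) to $x\mapsto u(x_0+Rx)$. With $R=1$ and $x_0$ arbitrary,
the bounds just obtained show that the derivatives are bounded and continuous
in $\bR^d$. With $x_0=0$ we get
\[
[D^m_{x'}u]_{x',\alpha;\,B_{R/2}}\le
N\bigl([f]_{x',\alpha;\,\bR^d}+R^{-m-\alpha}\abs{u}_{0;\,\bR^d}\bigr),
\]
and we let $R\to\infty$. \qed

\begin{remark}
The condition $\alpha<\delta_0$ was used neither in Section~\ref{sec:diff} nor
in \eqref{partial}. So if the left-hand side of \eqref{estA} is replaced by
$[D^m_{x'}u]_{x',\alpha;\,B_{1/2}}$, the estimate holds in the whole range
$0<\alpha\le\delta-d/p$.
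\end{remark}

\section{Appendix}

We show that the constant in \eqref{estA} cannot stay bounded as $\alpha\to0$
with $d,q,\nu,p,\delta$ fixed. Let $a$ be the identity matrix, and let
$\ell=\log(\abs{x}^2+\varepsilon^2)$ with $0<\varepsilon<1$. Denoting
coordinates by $x^1,\ldots,x^d$, take
\[
u=\bigl((x^1)^2-(x^2)^2\bigr)\ell,\qquad f=Lu\qquad\text{if } m=2,
\]
and
\[
u=x^1\ell,\qquad
f=Du-\bigl(D_2(x^2\ell),\,-D_1(x^2\ell),\,0,\ldots,0\bigr)
\qquad\text{if } m=1.
\]
In both cases $u$ is a smooth solution of \eqref{eq}, and $\abs{f}_{0;\,B_1}$
and $\norm{D^mu}_{L_p(B_1)}$ are bounded uniformly in $\varepsilon$. If $N$ in
\eqref{estA} were independent of $\alpha$, then letting $\alpha\to0$ with
$\varepsilon$ fixed would give
\[
\osc_{B_{1/2}}D_1^mu\le N\bigl(2\abs{f}_{0;\,B_1}+\norm{D^mu}_{L_p(B_1)}\bigr).
\]
This fails for small $\varepsilon$, because $D_1^mu(0)=2m\log\varepsilon$,
whereas $D_1^mu$ stays bounded on $\partial B_{1/4}$.

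\end{document}
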